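# On the kernel of the isogeny between split and non-split Cartan jacobians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a correspondence which makes Chen's sequence of jacobians exact up to its Shimura subgroup and a group killed by $p^2$. Other correspondences remove the latter defect at any prescribed finite set of primes. We deduce that, over $\mathbb Q(\sqrt{p^*})$, the jacobian of $X_{\rm ns}(p)$ modulo its Shimura subgroup is isomorphic to the new subvariety of $J_0(p^2)$. The explicit isogeny is extended to all odd levels.

## 1. Introduction

Let $p$ be an odd prime and let $X$ be the quotient of $X(p)/\mathbb Q$ by the scalar matrices, so that $G=\mathrm{PGL}_2(\mathbb F_p)$ acts on $X$. For $H\subset G$, write $J_H$ for the jacobian of $X_H=X/H$. We consider a Borel subgroup $B$, split and non-split Cartan subgroups $C$ and $C'$, and their normalisers $N$ and $N'$. Thus $J_B=J_0(p)$, $J_C=J_0(p^2)$ and $J_N=J_0^+(p^2)$.

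Incidence between points of $\mathbb P^1(\mathbb F_p)$ and unordered pairs of points gives a homomorphism $\phi_{BN}:J_B\to J_N$. The following statement was conjectured by Merel and proved in [7].

**Theorem 1** (Chen). *If $\phi_{NN'}$ is induced by the double coset $NN'$, then*
$$0\longrightarrow J_B\xrightarrow{\phi_{BN}}J_N\xrightarrow{\phi_{NN'}}J_{N'}\longrightarrow 0$$
*is a complex with finite homology.*

The last section of [7] asks for the homology of this complex, and how small the degree of the resulting isogeny can be made. The determinant of Merel's operator has sporadic prime factors, such as $19$ for $p=17$ and $17$ for $p=19$ [7, Table 2]. We shall replace it by an operator which has none.

To describe this operator, let $V$ be the space of $2\times2$ matrices of trace zero over $\mathbb F_p$. Put $\langle v,w\rangle=\frac12\operatorname{tr}(vw)$ and $Q(v)=\langle v,v\rangle$, and fix a non-square $\delta$. Under conjugation,
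$$S=\{Q=1\}\cong G/C,\qquad S'=\{Q=\delta\}\cong G/C',$$
while $S/\pm1\cong G/N$ and $S'/\pm1\cong G/N'$. A function $F:\mathbb F_p\to\mathbb Z$ defines
$$\Theta(F):\mathbb Z[S']\to\mathbb Z[S],\qquad (\Theta(F)f)(v)=\sum_{w\in S'}F(\langle v,w\rangle)f(w).$$
This operator induces $\phi_F:J_{C'}\to J_C$. Its restriction to even functions induces $\phi_F:J_{N'}\to J_N$. Up to transposition and a factor $2$, Merel's operator comes from the indicator function of $0$.

Choose $g_+,g_-\in\mathrm{GL}_2(\mathbb F_p)$ of determinant $\delta$ whose images generate $C$ and $C'$. This is possible because a generator of either group has non-square determinant. Put $s_\pm=\frac12\operatorname{tr}g_\pm$ and
$$F_p(x)=\left(\frac{x-s_+}{p}\right)-\left(\frac{x-s_-}{p}\right).$$
Let $F^\circ$ be any integer-valued function with $F^\circ(0)\equiv1$ and $F^\circ(x)\equiv x^{-1}\pmod p$ for $x\ne0$.

Let $A_C\subset J_C$ and $A_N\subset J_N$ be the new subvarieties. They are the identity components of the kernels of the degeneracy map $J_C\to J_B^2$ and of $\phi_{BN}^\vee$. Let $\Sigma_H$ be the Shimura subgroup of $J_H$, that is, the kernel of pull-back to $X$. For $p\ge5$, the groups $\Sigma_B$ and $\Sigma_{C'}$ are cyclic, and their orders are the numerators of $(p-1)/12$ and $(p+1)/12$.

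**Theorem 2.** *Let $p\ge5$, let $m\geq1$, and let $m'$ be the prime-to-$p$ part of $m$. For both functions $F$ below, the complex*
$$0\longrightarrow\Sigma_B\longrightarrow J_B\xrightarrow{\phi_{BN}}J_N\xrightarrow{\phi_F^\vee}J_{N'}\longrightarrow0\tag{1}$$
*is exact except possibly at $J_N$. Its homology there is Cartier dual to the kernel of the isogeny $\phi_F:J_{N'}\to A_N$.*

(a) *For $F=F_p$, this kernel is killed by $p^2$.*

(b) *For $F=pF_p+m'F^\circ$, this kernel has order prime to $pm$.*

*Assertions* (a) *and* (b) *also hold for the induced isogeny $\phi_F:J_{C'}/\Sigma_{C'}\to A_C$.*

In particular $J_{N'}[m]\cong A_N[m]$ as Galois modules for every $m$, so no prime divides the degrees of all the isogenies. The groups $\Sigma_B$ and $\Sigma_{C'}$ cannot be removed by another choice of equivariant operators (Section 6).

One would like to go further and replace the isogeny by an isomorphism. Put $K=\mathbb Q(\sqrt{p^*})$, where $p^*=(-1)^{(p-1)/2}p$.

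**Theorem 3.** *Let $p\geq5$.*

(a) *Over $K$, there is an isomorphism $J_{C'}/\Sigma_{C'}\cong A_C$. In particular, $J_{N'}$ embeds in $J_0(p^2)$ over $K$.*

(b) *Over $\mathbb Q$, there is an isomorphism $J_{N'}\times J_{N'}\cong A_N\times A_N^\vee$.*

We do not decide whether $J_{N'}\cong A_N$ for every $p$.

Now let $n$ be odd. Write $J_H(n)$ and $A_H(n)$ for the corresponding varieties of level $n$, with normalisers taken at each prime. Thus $A_C(n)$ is the new subvariety of $J_0(n^2)$, and $A_N(n)$ is the identity component of its inverse image in $J_N(n)$.

For each $p\mid n$, take $\delta$ and $g_\pm$ over $\mathbb Z_p$, so that $g_\pm$ generate the Cartan subgroups of every $\mathrm{PGL}_2(\mathbb Z/p^r)$. For $r\ge2$, define a function on $\mathbb Z/p^r$ by
$$F_{p^r}(x)=\sum_{s\in\{s_+,s_-\}}\big(p\cdot1_{x\equiv s\ (p^r)}-1_{x\equiv s\ (p^{r-1})}\big),$$
and put $F_d=\prod_{p^r\Vert d}F_{p^r}$.

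**Theorem 4.** *Let $n$ be odd and let $(H,H')$ be $(N,N')$ or $(C,C')$. Pushing forward to each level $d\mid n$ and applying $\phi_{F_d}$ gives an isogeny over $\mathbb Q$*
$$J_{H'}(n)\longrightarrow\prod_{d\mid n}A_H(d).$$
*Every prime dividing its degree divides $\prod_{p\mid n}p(p^2-1)$. If $n$ is a power of $p$, the prime-to-$p$ part of the kernel is trivial for $H=N$, and is the pull-back of $\Sigma_{C'}$ for $H=C$.*

The proofs rest on one identity: the product of $\Theta(F_p)$ with its transpose is a combination of the identity and two class sums. Its eigenvalues are therefore cyclotomic numbers, and their product can be compared with the number of spanning trees of a graph. Theorem 3(a) then comes from strong approximation, applied to a Brauer tree. At higher level we use Fourier analysis on a congruence subgroup.

The existence of the isogenies is due to Chen [6] at prime level, with proofs by representation theory in [13] and [11]. At higher level it is due to Chen, de Smit and Grabitz [9], Chen [8], and Dose, Lido and Mercuri [12]. Explicit isogenies at prime level, other than Merel's, were given by Rebolledo and Wuthrich [16] and, for $C$ and $C'$, by Chen and Salari Sharif [10].

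The function $F^\circ$ is modelled on [10]. Lemma 5.3 adapts the reduction modulo $p$ used there, which goes back to Birch and Zagier. For a single prime $\ell\nmid p^2-1$, the existence of an isogeny of degree prime to $\ell$ follows formally from the character identity (compare [11]), and we do not claim it as new.

Correlations between torus-fixed vectors are studied modulo $p$ in [2]. For supercuspidal representations of conductor at least $4$, test vectors with $\ell$-adic unit periods appear in [5]; this is the closest antecedent we know for Section 8.

## 2. Reduction to representation theory

We first turn questions about kernels into questions about two lattices.

For a finite $G$-set $\Omega$, put $X_\Omega=(X\times\Omega)/G$ and let $J_\Omega$ be its jacobian. The matrix of an equivariant map $\Psi:\mathbb Z[\Omega']\to\mathbb Z[\Omega]$ is an integral combination of orbits $O\subset\Omega'\times\Omega$. Pull-back and push-forward along the correspondences $X_{\Omega'}\leftarrow X_O\to X_\Omega$ give a homomorphism $J_{\Omega'}\to J_\Omega$ over $\mathbb Q$, which we also call $\Psi$.

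Above $j\ne0,1728,\infty$, the fibre of $X_\Omega$ is a copy of $\Omega$, and the correspondence acts on divisors there by the matrix $\Psi$. Every divisor class has a representative supported on such fibres, so the construction respects composition. It takes transposes to duals. All of this applies at any odd level.

For the rest of this section let $p\ge5$, and put $G^+=\mathrm{PSL}_2(\mathbb F_p)$. Over $K$, the curve $X$ has two geometrically connected components. Let $X^+$ be one of them, with jacobian $J$. Then $(X_\Omega)_K=(X^+\times\Omega)/G^+$, so a map which is only $G^+$-equivariant still induces a homomorphism over $K$.

Pull-back to $X^+\times\Omega$ attaches to $x\in J_\Omega(\mathbb C)$ a $G^+$-equivariant function $f_x:\Omega\to J(\mathbb C)$. We have
$$f_{\Psi x}=\Psi f_x .\tag{2}$$
For $\Omega=G/H$, with $H$ one of our five subgroups, $f_x=0$ exactly when $x\in\Sigma_H$.

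**Lemma 2.1.** (i) *We have $\Sigma_N=\Sigma_{N'}=0$. The groups $\Sigma_B$ and $\Sigma_C$ are cyclic of order $(p-1)/\gcd(p-1,12)$, and $\Sigma_{C'}$ is cyclic of order $(p+1)/\gcd(p+1,12)$. These two orders are coprime.*

(ii) *We have $J(\mathbb C)^{G^+}=0$.*

*Proof.* The group $\Sigma_H(\mathbb C)$ consists of the characters of $H\cap G^+$ which are trivial on all elements having a fixed point on $X^+$. The non-trivial elements with a fixed point are those of order $2$, $3$ or $p$. For $N$ and $N'$, the group $H\cap G^+$ is dihedral, hence generated by involutions. For $C$ and $C'$, it is cyclic of order $(p\mp1)/2$. For $B$, it is an extension of $C\cap G^+$ by a group of order $p$. This gives (i).

Since $X^+/G^+$ has genus zero, the invariants in (ii) are torsion. An invariant point of prime order $\ell$ would give a connected étale cover of $X^+$ which is Galois over the $j$-line, with group $\tilde G$ a central extension of $G^+$ by $\mathbb Z/\ell$. The group $\tilde G$ is generated by elements $a,b$ with $a^2=b^3=(ab)^p=1$, so it is perfect. By Schur's theorem [15, V.25.7], $\tilde G=\mathrm{SL}_2(\mathbb F_p)$. The only involution of this group is central, whereas $a$ has non-trivial image in $G^+$. ∎

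Sending $v\in S$ to its eigenlines for $1$ and $-1$ gives two maps $S\to\mathbb P^1(\mathbb F_p)$. Let $L\subset\mathbb Z[S]$ consist of the functions with sum zero on every fibre of both maps.

Let $M^0\subset\mathbb Z[S']$ consist of the functions of sum zero. Let $M^1\cong\mathbb Z[S']/\mathbb Z\mathbf 1$ be the orthogonal projection of $\mathbb Z[S']$ to $M^0_{\mathbb Q}$. The quotient $M^1/M^0$ is cyclic of order $|S'|=p(p-1)$. Put
$$M=M^0+pM^1 .$$
Then $M$ is generated by $M^0$ and the elements $m_w=p[w]-\mathbf 1/(p-1)$. A subscript $\ell$ will denote the tensor product with $\mathbb Z_\ell$.

**Proposition 2.2.** *Let $\Psi:\mathbb Z[S']\to\mathbb Z[S]$ be a $G^+$-equivariant map which sends $M$ injectively onto a sublattice of finite index in $L$.*

(i) *It induces an isogeny $J_{C'}/\Sigma_{C'}\to A_C$. If it commutes with negation on $S'$ and $S$, it also induces an isogeny $J_{N'}\to A_N$.*

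(ii) *If $\ell^aL_\ell\subset\Psi M_\ell$, then $\ell^a$ kills the $\ell$-primary part of the kernels of these isogenies.*

*Proof.* We have $\mathbb Q[S']=\mathbb Q\mathbf 1\oplus M_{\mathbb Q}$ and $J_G=0$. Up to isogeny, $A_C$ and $A_N$ are cut out by $L_{\mathbb Q}$ and by its even part. So $\Psi$ gives isogenies $J_{C'}\to A_C$ and, in the second case, $J_{N'}\to A_N$. By (2), $\Psi$ maps $\Sigma_{C'}$ into $\Sigma_C$. It therefore kills $\Sigma_{C'}$, by Lemma 2.1(i).

Put $D=J(\mathbb C)[\ell^\infty]$. An $\ell$-primary element of either kernel is faithfully represented by an equivariant function $f:S'\to D$ with $\Psi f=0$. The sum of the values of $f$ is invariant, hence zero by Lemma 2.1(ii). Thus $f\in M^0\otimes D$.

Since $L$ is a direct summand of the abelian group $\mathbb Z[S]$, the image of $f$ under
$$M^0\otimes D\to M\otimes D\xrightarrow{\Psi}L\otimes D$$
is zero. Applying $\ell^a\Psi^{-1}$ shows that $\ell^af$ vanishes in $M\otimes D$. It then vanishes in $M^1\otimes D$, which is the group of functions $S'\to D$ modulo constants. So $\ell^af$ is constant and equivariant, and hence zero by Lemma 2.1(ii). ∎

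## 3. Double cosets

In Sections 3 to 5, $p$ is any odd prime and $\eta$ is the Legendre symbol. The lattices $L$ and $M$ are defined as above.

For $w\in S'$, the plane $w^\perp$ is anisotropic. Indeed, its elements anticommute with $w$, so the kernel of a non-zero nilpotent element of $w^\perp$ would be an eigenline of $w$.

**Lemma 3.1.** *Every operator $\Theta(F)$ commutes with negation and maps $M$ into $L$. Moreover $\Theta(F)\mathbf 1=(p-1)(\sum F)\mathbf 1$.*

*Proof.* Commutation with negation is clear. For $v\in S$, the plane $v^\perp$ is hyperbolic, so it represents $\delta-x^2\neq 0$ exactly $p-1$ times. This gives the formula for $\Theta(F)\mathbf 1$.

A fibre of either map $S\to\mathbb P^1(\mathbb F_p)$ is an affine line $v_0+\mathbb F_p\nu$ with $\nu$ nilpotent. Since $\langle\nu,w\rangle\ne0$, the sum of $\Theta(F)[w]$ over this fibre is $\sum F$. Hence $\Theta(F)M^0\subset L$. Finally $\Theta(F)m_w=p\,\Theta(F)[w]-(\sum F)\mathbf 1$ is integral, so it lies in $L$. ∎

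**Lemma 3.2.** *Both $M$ and $L$ have rank $p^2-p-1$. For the standard inner products,*
$$\operatorname{disc}M=\frac p{p-1},\qquad \operatorname{disc}L=p(p-1)^p(p+1)^{p-1}.$$

*Proof.* We have $\operatorname{disc}M^0=p(p-1)$ and $[M:M^0]=p-1$, which gives the first formula.

The lattice $L$ is the cycle lattice of the complete bipartite graph $K_{p+1,p+1}$ with a perfect matching removed. Its discriminant is the number of spanning trees of this graph [3]. The Laplacian has the simple eigenvalues $0$ and $2p$, and the eigenvalues $p-1$ and $p+1$ with multiplicity $p$ each. By the matrix-tree theorem, there are $2p(p^2-1)^p/(2p+2)$ spanning trees. ∎

## 4. A relation between operators

Write $\Phi=\Theta(F_p)$. Let $Z_\pm\in\mathbb Z[G]$ be the sum of the images of the $p(p\pm1)$ matrices with the same characteristic polynomial as $g_\pm$.

**Proposition 4.1.** *On $\mathbb Z[S']$ we have*
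$$\Phi^t\Phi=2p^2-pZ_++pZ_- .$$

*Proof.* Note that $\eta(s_\pm^2-\delta)=\pm1$. Also $s_\pm\ne0$, except that $s_+=0$ when $p=3$, since a matrix of trace zero has order $2$ in $G$. Assume at first that $p\geq 5$.

Fix $w,w'\in S'$ and put $x=\langle w,w'\rangle$. The $(w',w)$ entry of $\Phi^t\Phi$ is
$$I_{s_+,s_+}-I_{s_+,s_-}-I_{s_-,s_+}+I_{s_-,s_-},\qquad I_{s,s'}=\sum_{v\in S}\eta(\langle v,w\rangle-s)\,\eta(\langle v,w'\rangle-s').\tag{3}$$
Terms of $I_{s,s'}$ which do not depend on $(s,s')$ cancel in (3).

Let $\psi$ be a non-trivial additive character and put $\mathfrak g=\sum_c\eta(c)\psi(c)$, so that $\mathfrak g^2=\eta(-1)p$. Then
$$I_{s,s'}=\mathfrak g^{-2}\sum_{c,c'\ne0}\eta(cc')\psi(-2cs-2c's')\sum_{v\in S}\psi(2\langle v,cw+c'w'\rangle).$$
Detecting the condition $Q(v)=1$ by additive characters and completing the square, we find for $\xi\in V$ that
$$\sum_{v\in S}\psi(2\langle v,\xi\rangle)=p^2\,1_{\xi=0}+\mathfrak g\sum_{\lambda\ne0}\eta(\lambda)\psi\big(-\lambda-Q(\xi)/\lambda\big).$$

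The first term contributes to $I_{s,s'}$ only when $w'=\varepsilon w$ with $\varepsilon=\pm1$. Its contribution is then $\eta(\varepsilon)p(p\,1_{s=\varepsilon s'}-1)$. In (3) this gives $2p^2\,1_{w'=w}$.

In the second term, substitute $c=\lambda/a$ and $c'=\lambda\rho/a$, and sum over $\lambda$. With $A=\delta+2\rho x+\delta\rho^2$ and $b=s+\rho s'$, the result is
$$\sum_{\rho\ne0}\eta(-\rho)\sum_{a\ne0}\eta(a^2+2ba+A)=\sum_{\rho\ne0}\eta(-\rho)\big(p\,1_{b^2=A}-1-\eta(A)\big).$$
Only the term $p\,1_{b^2=A}$ survives in (3). The equation $b^2=A$ reads
$$(s'^2-\delta)\rho^2+2(ss'-x)\rho+(s^2-\delta)=0 .$$

If $\{s,s'\}=\{s_+,s_-\}$, the product of the roots is a non-square, so the sum of $\eta(-\rho)$ over the rational roots is zero. If $s=s'$, the equation is $\rho+\rho^{-1}=y$, where $y=2(x-s^2)/(s^2-\delta)$. From $y\pm2=(\rho\pm1)^2/\rho$ one obtains
$$\sum_{\rho+\rho^{-1}=y}\eta(\rho)=\eta(y+2)+\eta(y-2),$$
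both sides being zero when there is no rational root. The sum of $\eta(-\rho)$ is therefore
$$\eta(s^2-\delta)\big(\eta(2\delta-2x)+\eta(4s^2-2\delta-2x)\big).$$
Hence (3) equals
$$2p^2\,1_{w'=w}+p\,\eta(4s_+^2-2\delta-2x)-p\,\eta(4s_-^2-2\delta-2x).\tag{4}$$

Next we count the matrices $h$ of trace $2s$ and determinant $\delta$ with $hw=w'h$. Suppose $w'\ne-w$. Then $x\ne-\delta$, because $w^\perp$ is anisotropic. So $w+w'$ is invertible, and the solutions of $hw=w'h$ are the matrices $h=(w+w')(a+bw)$. The conditions on trace and determinant become
$$b(\delta+x)=s,\qquad -2(\delta+x)(a^2-\delta b^2)=\delta .$$
They have $1-\eta(4s^2-2\delta-2x)$ solutions. If $w'=-w$, then $h$ has trace zero, so the same formula holds for $s\ne0$. Comparison with (4) proves the proposition for $p\geq5$.

For $p=3$, only the entries with $w'=-w$ change. Formula (4) acquires the extra term $-9$, and the entry of $Z_+$ is $4$ instead of $1$. The identity is unaffected. ∎

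## 5. Eigenvalues and indices

We now read off the eigenvalues of $\Phi^t\Phi$ and compare $M$ with $L$ at each prime.

The representation $M_{\mathbb C}$ is multiplicity free [13, Table 2.2]. Its constituents are:

- the twist $\mathrm{St}\otimes\eta$ of the Steinberg representation, of dimension $p$;
- the principal series $W_\alpha$, of dimension $p+1$, for the characters $\alpha$ of $C$ with $\alpha^2\ne1$, up to inversion;
- the cuspidal representations $W'_\beta$, of dimension $p-1$, for the characters $\beta$ of $C'$ with $\beta^2\ne1$, up to inversion.

Every $G$-endomorphism of $\mathbb Q[S']$ is thus a combination of class sums. These endomorphisms commute. They are also symmetric, since each element of $G$ is conjugate to its inverse.

**Corollary 5.1.** *The eigenvalue of $p^{-2}\Phi^t\Phi$ is*
$$4\ \text{ on }\mathrm{St}\otimes\eta,\qquad 2-\alpha(g_+)-\alpha(g_+)^{-1}\ \text{ on }W_\alpha,\qquad 2-\beta(g_-)-\beta(g_-)^{-1}\ \text{ on }W'_\beta .$$

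*Proof.* On a representation with character $\chi$, the element $Z_\pm$ acts by $p(p\pm1)\chi(g_\pm)/\chi(1)$. By [7, Table 1], the pair $(\chi(g_+),\chi(g_-))$ is respectively $(-1,1)$, $(\alpha(g_+)+\alpha(g_+)^{-1},0)$ and $(0,-\beta(g_-)-\beta(g_-)^{-1})$. Now apply Proposition 4.1. ∎

**Proposition 5.2.** *For every prime $\ell\ne p$, we have $\Phi M_\ell=L_\ell$.*

*Proof.* For even $k$, the product of $1-\zeta$ over the $k$-th roots of unity $\zeta\ne\pm1$ is $k/2$. Put $d=p^2-p-1$. Since $g_\pm$ are generators, the determinant of $\Phi^t\Phi$ on $M$ is
$$p^{2d}\,4^p\Big(\frac{p-1}2\Big)^{p+1}\Big(\frac{p+1}2\Big)^{p-1}=p^{2d}(p-1)^{p+1}(p+1)^{p-1}.$$
By Lemma 3.2,
$$[L:\Phi M]^2=\det(\Phi^t\Phi)\,\frac{\operatorname{disc}M}{\operatorname{disc}L}=p^{2d}.\qquad ∎$$

Write $\Phi^\circ=\Theta(F^\circ)$.

**Lemma 5.3.** *We have $\Phi^\circ M_p=L_p$.*

*Proof.* Since $M_p=M^0_p$ and the ranks agree, it is enough to show that $\Phi^\circ$ is injective on $\mathbb F_p[S']$. A non-zero kernel would contain an eigenvector of the upper triangular Borel subgroup. Writing $w=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$, we have $c\neq0$, and these eigenvectors are the multiples of the functions $c^j$ with $0\le j\le p-2$.

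The case $j=0$ is excluded by Lemma 3.1, because $\sum F^\circ\equiv1$. For $j>0$, evaluate at $v=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, for which $\langle v,w\rangle=(\delta+c^2-a^2)/2c$. Put $h=(p-1)/2$. Since $F^\circ\equiv1_{x=0}+x^{p-2}$, summing over $a$ gives
$$(\Phi^\circ c^j)(v)=\sum_{c\ne0}c^j(\delta+c^2)^h+2(-1)^{h+1}\binom{p-2}h\sum_{c\ne0}c^{j+1}(\delta+c^2)^{h-1}.$$
All exponents of $c$ lie strictly between $0$ and $2(p-1)$, so only $c^{p-1}$ contributes. This monomial occurs only in the first sum when $j$ is even, and only in the second when $j$ is odd. Its coefficient is a power of $\delta$ times a binomial coefficient prime to $p$. So the value is non-zero. ∎

Put $u=p\,\Phi^{-1}\Phi^\circ\in\operatorname{End}_G(M_{\mathbb Q})$. The characters of $G$ take values in $\mathbb Q_p$. Hence $M\otimes\mathbb Q_p$ is a sum of distinct absolutely irreducible representations $\chi$, and $u$ acts on each by a scalar $u_\chi\in\mathbb Q_p$.

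**Lemma 5.4.** *Each $u_\chi$ is a $p$-adic unit, and $p^2L_p\subset\Phi M_p$.*

*Proof.* The eigenvalues of $(\Phi^\circ)^t\Phi^\circ=u^2\cdot p^{-2}\Phi^t\Phi$ on $M$ are integral. Their product is a $p$-adic unit, by Lemmas 3.2 and 5.3, so each of them is a unit. The eigenvalues in Corollary 5.1 are also units at $p$. This gives the first assertion.

As $p$ divides $|G|$ exactly once, the central idempotents of $\mathbb Q_p[G]$ lie in $p^{-1}\mathbb Z_p[G]$. Therefore $puM_p\subset M_p$, and
$$p^2L_p=p^2\Phi^\circ M_p=\Phi\,(puM_p)\subset\Phi M_p.\qquad ∎$$

## 6. Exactness

The local results can now be assembled.

*Proof of Theorem 2.* For $F=F_p$, apply Proposition 2.2 with $a=0$ at each $\ell\ne p$ (Proposition 5.2) and with $a=2$ at $p$ (Lemma 5.4). This proves (a) for both isogenies.

For $F=pF_p+m'F^\circ$, the map $\Theta(F):M\to L$ is congruent to $m'\Phi^\circ$ modulo $p$. It is congruent to $p\Phi$ modulo each prime dividing $m'$. By Nakayama's lemma, it is an isomorphism at every prime dividing $pm$. Proposition 2.2 gives (b).

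The dual of $A_N$ is $J_N/\operatorname{im}\phi_{BN}$, and $\phi_F^\vee$ factors through the dual isogeny $A_N^\vee\to J_{N'}$. This gives exactness of (1) at $J_{N'}$, and identifies the homology at $J_N$.

Finally, since $\Sigma_N=0$, a point $x\in J_B$ lies in the kernel of $\phi_{BN}$ exactly when $f_x(P)+f_x(P')=0$ for all distinct $P,P'\in\mathbb P^1(\mathbb F_p)$. Such a function $f_x$ is constant, hence zero by Lemma 2.1(ii). So the kernel is $\Sigma_B$. ∎

By (2) and Lemma 2.1(i), every equivariant operator $\mathbb Z[G/B]\to\mathbb Z[G/N]$ kills $\Sigma_B$. Likewise every equivariant operator $\mathbb Z[G/C']\to\mathbb Z[G/C]$ kills $\Sigma_{C'}$.

## 7. Isomorphisms

Let $p\geq5$. We have seen that $p^{-1}\Phi$ identifies $M$ with $L$ away from $p$, and that $\Phi^\circ$ does so at $p$. After restriction to $G^+$, the two identifications can be glued. We use two standard results.

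*The Brauer tree* [1], [4]. The $p$-blocks of $G^+$ are the Steinberg block, of defect zero, and the principal block. The tree of the principal block is a line with vertices $\theta_0=1,\theta_1,\dots,\theta_k$, where $k=(p-1)/2$ and $\theta_k$ is the sum of the two exceptional characters. Its projective indecomposable modules $P_1,\dots,P_k$ are defined over $\mathbb Z_p$, and $P_i$ has character $\theta_{i-1}+\theta_i$.

*Strong approximation* [17, III.4.3]. The norm one group of a quaternion algebra over a number field, split at some infinite place, is dense in its group of finite adelic points.

**Proposition 7.1.** *The $\mathbb Z[G^+]$-modules $M$ and $L$ are isomorphic.*

*Proof.* Exactly one constituent $\chi_0$ of $M_{\mathbb C}$ satisfies $\chi_0=\chi_0\otimes\eta$, namely the one whose parameter has order $4$. It restricts to $\theta_k$. The representation $\mathrm{St}\otimes\eta$ restricts to $\mathrm{St}$. The other constituents form pairs $\{\chi_i,\chi_i\otimes\eta\}$ restricting to $\theta_i$, for $1\le i<k$.

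It follows that
$$E=\operatorname{End}_{G^+}(M_{\mathbb Q})=\mathbb Q\times K\times\prod_j E_j,$$
where the $E_j$ are quaternion algebras over totally real fields. The constituents of $M_{\mathbb C}$ have real characters and multiplicity one, so they are defined over $\mathbb R$. Hence the $E_j$ are split at every infinite place. Let $E^1$ be the product of their norm one groups, acting as the identity in the factors $\mathbb Q$ and $K$.

The stabilisers of the points of $S'$ have order prime to $p$, so $\mathbb Z_p[S']$ is projective. Its character is $\theta_0+2\theta_1+\dots+2\theta_{k-1}+\theta_k+\mathrm{St}$. Therefore
$$\mathbb Z_p[S']\cong P_1\oplus\dots\oplus P_k\oplus\mathrm{St}.$$
Let $\epsilon$ act on these summands by units $c_1,\dots,c_k,c\in\mathbb Z_p^\times$. Then $\epsilon M_p=M_p$.

For $1\le i<k$, the factor of $E\otimes\mathbb Q_p$ belonging to $\theta_i$ is the algebra of $2\times2$ matrices over $\mathbb Q_p$. There $u\epsilon$ has determinant $u_{\chi_i}u_{\chi_i\otimes\eta}c_ic_{i+1}$. In the two commutative factors, $u\epsilon$ is the scalar $u_{\chi_0}c_k$, respectively $u_{\mathrm{St}\otimes\eta}c$.

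By Lemma 5.4, we can make all these numbers equal to $1$: choose $c$ and $c_k$, and then $c_{k-1},\dots,c_1$ in turn. There is no condition at $\theta_0$, which does not occur in $M$. With this choice, $u\epsilon\in E^1(\mathbb Q_p)$.

Strong approximation now gives $\sigma\in E^1(\mathbb Q)$ such that $\sigma M_\ell=M_\ell$ for all $\ell\ne p$ and $\sigma M_p=u\epsilon M_p=uM_p$. Put $\Psi=p^{-1}\Phi\sigma$. Then $\Psi M_\ell=L_\ell$ for $\ell\ne p$ by Proposition 5.2, and $\Psi M_p=\Phi^\circ M_p=L_p$. Hence $\Psi M=L$. ∎

*Proof of Theorem 3(a).* We extend the isomorphism $\Psi:M\to L$ to the permutation modules. Since $m_w-m_{w'}\in pM$, the reduction of $\Psi m_w$ modulo $p$ does not depend on $w$. It is therefore a $G^+$-invariant function on $S$, hence congruent to a constant $c\in\mathbb Z$. The formula
$$[w]\longmapsto(\Psi m_w-c\mathbf 1)/p$$
defines a $G^+$-equivariant map $\mathbb Z[S']\to\mathbb Z[S]$. It agrees with $\Psi$ on $M^0$, and so on $M$.

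By Proposition 2.2, this map induces an isogeny $J_{C'}/\Sigma_{C'}\to A_C$ over $K$ with trivial kernel. Since $\Sigma_{N'}=0$, the pull-back $J_{N'}\to J_{C'}/\Sigma_{C'}$ is injective. ∎

*Proof of Theorem 3(b).* We follow Steinitz's argument for ideals. Let $\phi_1,\phi_2:J_{N'}\to A_N$ be induced by $\Phi$ and $\Phi^\circ$. Their degrees are coprime, by Proposition 2.2, Proposition 5.2 and Lemma 5.3.

Let $\lambda$ be the polarisation of $A_N$ inherited from $J_N$. The endomorphisms $\phi_i^\vee\lambda\phi_j$ come from $\operatorname{End}_G(\mathbb Z[S'])$, so they commute and are self-dual. Thus
$$\phi_2^{-1}\phi_1=(\phi_2^\vee\lambda\phi_2)^{-1}(\phi_2^\vee\lambda\phi_1)$$
is self-dual, which means that $\phi_1\phi_2^\vee=\phi_2\phi_1^\vee$. We obtain a complex
$$A_N^\vee\xrightarrow{(\phi_2^\vee,\,-\phi_1^\vee)}J_{N'}\times J_{N'}\xrightarrow{(\phi_1,\,\phi_2)}A_N .$$

The first map is injective, because the degrees are coprime. If $a_1\deg\phi_1+a_2\deg\phi_2=1$, the maps $a_i(\deg\phi_i)\phi_i^{-1}$ form a section of the second. The kernel of the second map is then a direct factor, hence connected. It equals the image of $A_N^\vee$ by dimension. ∎

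## 8. Higher level

Let $p$ be odd, $r\ge2$ and $R=\mathbb Z/p^r$. Define $V$, $S_r$ and $S'_r$ over $R$ as in the introduction, and let $U_j$ be the kernel of reduction modulo $p^j$ on $\mathrm{PGL}_2(R)$.

Let $M^{(r)}\subset\mathbb Z[S'_r]$ consist of the functions with sum zero on each fibre of $S'_r\to S'_{r-1}$. These fibres are the orbits of $U_{r-1}$. Let $e$ be the orthogonal projector onto $M^{(r)}_{\mathbb Q}$, so that $p^2e$ is integral.

Let $L^{(r)}\subset\mathbb Z[S_r]$ consist of the functions with sum zero on each line $v+p^{r-1}\mathbb F_p\nu$, where $\nu$ is a non-zero isotropic vector of $v^\perp$ modulo $p$. These lines describe the fibres of the two degeneracy maps $X_0(p^{2r})\to X_0(p^{2r-1})$. So $L^{(r)}$ cuts out $A_C(p^r)$.

**Proposition 8.1.** *The operator $\Phi_r=\Theta(F_{p^r})$ satisfies $\Phi_r=\Phi_re$ and maps $M^{(r)}_{\mathbb Q}$ isomorphically onto $L^{(r)}_{\mathbb Q}$. Each eigenvalue of $\Phi_r^t\Phi_r$ on $M^{(r)}$ has the form $p^{r+2}(2+\zeta+\zeta^{-1})$, where $\zeta$ is a root of unity of order divisible by $p$. In particular, its determinant on $M^{(r)}$ is a power of $p$.*

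*Proof.* Let $D_s$ be the operator with matrix $1_{\langle v,w\rangle=s}$. Elements $v\in S_r$ and $w\in S'_r$ are independent modulo $p$. Hence, on the fibre through $w$, the function $\langle v,\cdot\rangle$ takes each value in $\langle v,w\rangle+p^{r-1}R$ exactly $p$ times. This gives
$$\Phi_r=p(D_{s_+}+D_{s_-})e .$$

Put $m=\lfloor r/2\rfloor$ and $m'=r-m$, and let $\psi$ be a faithful character of $R$. The group $U_{m'}$ is abelian. Its characters are
$$\psi_\xi(1+p^{m'}z)=\psi(p^{m'}\langle z,\xi\rangle)\qquad(z\in V),$$
indexed by $\xi\in V$ modulo $p^m$. Since $1+p^{m'}Rw$ fixes $w$, a $\psi_\xi$-eigenfunction is supported where $\langle w,\xi\rangle\equiv0\pmod{p^m}$.

Modulo $p$, the plane $w^\perp$ is anisotropic for $w\in S'_r$. The plane $v^\perp$ is hyperbolic for $v\in S_r$, and the line $v+p^{r-1}\mathbb F_p\nu$ is an orbit of $1+p^{r-1}\mathbb F_p\nu$. It follows that both $M^{(r)}_{\mathbb C}$ and $L^{(r)}_{\mathbb C}$ are the sums of the eigenspaces for which $Q(\xi)$ is a unit.

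Fix such a $\xi\in V$ and put $d=Q(\xi)$. The plane $\xi^\perp$ is free of rank one over $R[\xi]$ under left multiplication, and
$$Q(\alpha w)=\det(\alpha)Q(w),\qquad\langle\alpha w,w\rangle=\tfrac12\operatorname{tr}(\alpha)Q(w).$$
Conjugation by $g\in R[\xi]^\times$ acts on $\xi^\perp$ as multiplication by $g/\bar g$, where $\bar\xi=-\xi$. This identifies $R[\xi]^\times/R^\times$ with the group $T$ of elements of determinant $1$ in $R[\xi]$. The group $T$ is cyclic of order $p^{r-1}(p-\eta(d))$, and acts simply transitively on $S_r\cap\xi^\perp$ and on $S'_r\cap\xi^\perp$.

A point with $Q(w)=a\in\{1,\delta\}$ and $\langle w,\xi\rangle\in p^mR$ can be written uniquely as
$$w=(1-dy^2/2a)\,w_1+y\xi,\qquad w_1\in\xi^\perp,\quad Q(w_1)=a,\quad y\in p^mR .$$
We denote it by $(w_1,y)$. The subgroup $1+p^{m'}\xi^\perp$, on which $\psi_\xi$ is trivial, fixes $w_1$ and translates $y$ through all of $p^{m'}R$.

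On either set, the $\psi_\xi$-eigenspace is thus an orthogonal sum of spaces of functions
$$f(\tau w_1,y)=\chi(\tau)h(y)\qquad(\tau\in T).$$
Here $w_1$ is a base point, $h$ is any function on $p^mR/p^{m'}R$, and $\chi$ runs through the characters of $T$ with the restriction to $T\cap U_{m'}$ prescribed by $\psi_\xi$. The same characters occur on both sets. As $d$ is a unit, each of them is faithful on the $p$-part of $T$.

Let $s\in\{s_+,s_-\}$. For $v=(v_1,y')$ and $w=(\alpha v_1,y)$ with $\det\alpha=\delta$, the equation $\langle v,w\rangle=s$ becomes
$$\tfrac12\operatorname{tr}\alpha=s+P,\qquad P=d\Big(\frac{sy^2}{2\delta}+\frac{sy'^2}2-yy'\Big)\in p^{2m}R .$$
There is no solution unless $d(s^2-\delta)$ is a square, and this happens for exactly one of $s_+,s_-$.

For that value of $s$, choose $\alpha_0=s+\beta\xi$ of determinant $\delta$. The two solutions are
$$\alpha_0(1+\varepsilon\xi)\quad\text{and}\quad\bar\alpha_0(1-\varepsilon\xi),\qquad \varepsilon=P/\beta d .$$
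Since $\alpha_0$ has the same characteristic polynomial as $g_+$ or $g_-$, the element $t=\bar\alpha_0/\alpha_0$ generates $T$. So $p^{r-1}$ divides the order of $\chi(t)$.

Take $v_1$ and $\alpha_0v_1$ as base points. On the $\chi$-space, $D_s$ then acts on $h$ by the matrix
$$p^m\big(\mathcal M+\chi(t)\overline{\mathcal M}\big),\qquad \mathcal M(y',y)=\chi(1+\varepsilon\xi),$$
and the norm of $f$ is the same multiple of the norm of $h$ on both sets.

If $r$ is even, then $\mathcal M=1$, and $D_s^tD_s$ has the eigenvalue $p^r|1+\chi(t)|^2$.

If $r$ is odd, then $\mathcal M$ is the $p\times p$ matrix $(\zeta_p^{q(y,y')})$, where $q$ is a quadratic form over $\mathbb F_p$ with non-zero mixed term. Such a matrix is a product of quadratic phases, a dilation and a Fourier transform. It is therefore $\pm\mathfrak g$ times an operator in the Weil representation of $\mathrm{SL}_2(\mathbb F_p)$ [14], where $\mathfrak g$ is the quadratic Gauss sum. The same holds for $\overline{\mathcal M}$.

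Thus $p^{-1/2}\overline{\mathcal M}$ is unitary, and $\overline{\mathcal M}^{-1}\mathcal M$ is unitary of order dividing $2p(p^2-1)$. The eigenvalues of $D_s^tD_s$ are $p^r|\mu+\chi(t)|^2$, with $\mu$ an eigenvalue of the latter matrix. Now $p^2$ divides the order of $\chi(t)$ but not that of $\mu$, so $p$ divides the order of $\chi(t)/\mu$.

In both cases the eigenvalues have the stated form. They are non-zero, so $\Phi_r$ is bijective on each $\chi$-space. Finally, $1+\zeta$ is a unit away from $p$ whenever $p$ divides the order of $\zeta$. ∎

*Proof of Theorem 4.* Put $\Lambda=\mathbb Z\big[1/\prod_{p\mid n}p(p^2-1)\big]$. For $p^k\Vert n$, write $M^{(1)}=M$, $L^{(1)}=L$ and $\Phi_1=\Phi$. The push-forward maps, followed by orthogonal projection, give
$$\Lambda[S'_k]\cong\Lambda\oplus\bigoplus_{r=1}^kM^{(r)}\otimes\Lambda .$$
Each $\Phi_r$ kills the functions of lower level and is a rational isomorphism from $M^{(r)}$ to $L^{(r)}$. By Corollary 5.1 and Proposition 8.1, its left inverse $(\Phi_r^t\Phi_r)^{-1}\Phi_r^t$ is defined over $\Lambda$. All these maps commute with negation.

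Take the tensor product over the primes dividing $n$. The map in the theorem is then induced by an operator which is a rational isomorphism onto the sum of the new lattices, and which has an equivariant left inverse over $\Lambda$. For normalisers we restrict to functions which are even at each prime; this changes the push-forward maps only by powers of $2$. The first two assertions follow from Section 2.

Suppose now that $n=p^k$. Let $x$ be a point of order prime to $p$, and let $x_r$ be its push-forward to level $p^r$. For $r\ge2$, the left inverse of $\Phi_r$ is defined over $\mathbb Z[1/p]$. So $\Phi_rx_r=0$ if and only if $p^2x_r$ is the pull-back of $x_{r-1}$.

Hence $x$ lies in the kernel exactly when it is the pull-back of a point of order prime to $p$ in the kernel at level $p$. For $p\ge5$, Theorem 2(a) finishes the proof. For $p=3$, the curves of level $3$ have genus zero. ∎

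**Remark 8.2.** The analogue of Lemma 5.3 is false for $r\geq2$. Over the local ring $\mathbb Z_p[U_{r-1}]$, the module $\mathbb Z_p[S'_r]$ is generated by $|S'_{r-1}|=p^{2r-3}(p-1)$ elements. On the other hand, $L^{(r)}_p$ is a direct sum of $|S_{r-1}|=p^{2r-3}(p+1)$ non-zero submodules. So no equivariant map $\mathbb Z_p[S'_r]\to L^{(r)}_p$ is surjective. At the level of lattices, the prime $p$ cannot be avoided.

## 9. Conclusions

The main question left open is whether (1) can be made exact over $\mathbb Q$, that is, whether $J_{N'}\cong A_N$. Theorem 2 shows that there is no obstruction at any prime, and Theorem 3(b) gives an isomorphism after doubling.

The argument of Section 7 does not settle this. The algebra $\operatorname{End}_G(M_{\mathbb Q})$ is commutative, so strong approximation is unavailable. Over $K$, the even part contains only some of the modules $P_i$, which leaves too few parameters $c_i$. It would suffice to find a $G$-automorphism $\sigma$ of $M_{\mathbb Q}$ which preserves $M_\ell$ for $\ell\neq p$ and satisfies $\sigma M_p=uM_p$. This is a congruence problem modulo $p$ for units of real cyclotomic fields, and we have not solved it.

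We have also not treated even levels, nor determined the kernel in Theorem 4 at the primes dividing $\prod_{p\mid n}(p^2-1)$ when $n$ has several prime factors.
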